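\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The genus bound in a nef class]{A short proof of the genus bound for
$J$-holomorphic curves in a nef class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang proved that the total genus of a connected $J$-holomorphic
subvariety in an almost complex $4$-manifold is at most the genus of its class,
provided that the class is $J$-nef and has non-negative genus. We give a proof
in a few lines. Starting from the reduced curve, we repeatedly add a component
that has received the smallest fraction of its multiplicity. The same argument
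counts the cycles of the configuration, so it also shows that a connected curve
in a nef class of genus zero is a tree of smooth rational curves. For classes
of positive square it bounds the genera counted with multiplicity.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed connected $4$-manifold and $J$ is an almost complex
structure on $M$, with canonical class $K_J$. No symplectic form is assumed
unless we say so. Our subject is the topology of reducible $J$-holomorphic
curves with multiple components, and our terminology is that of \cite{T1,LZ}.

\begin{definition}
An \emph{irreducible subvariety} $C\subset M$ is the image of a
$J$-holomorphic map from a closed connected Riemann surface $\Sigma$ which is
an embedding outside a finite set. Its class $e_C\in H_2(M;\mathbb Z)$ is the
image of $[\Sigma]$.

A \emph{subvariety} $\Theta=\{(C_i,m_i),\ 1\le i\le n\}$ consists of $n\ge1$
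distinct irreducible subvarieties with positive integer multiplicities. We
write $e_i=e_{C_i}$. The class of $\Theta$ is $\sum m_ie_i$, and $\Theta$ is
\emph{connected} if $\bigcup C_i$ is.
\end{definition}

A class $e$ is called \emph{$J$-nef} if $e\cdot e_C\ge0$ for every irreducible
subvariety $C$. The \emph{$J$-genus} of a class is the number predicted by the
adjunction formula,
\[
 g_J(e)=1+\tfrac12\,(e\cdot e+K_J\cdot e).
\]
We compare it with two invariants of a connected subvariety.

\begin{definition}
For a connected subvariety $\Theta$, put
\[
 t(\Theta)=\sum_i g_J(e_i),\qquad
 b(\Theta)=\sum_{i<j}e_i\cdot e_j-(n-1).
\]
We call $t(\Theta)$ the \emph{total genus}, and we say that $\Theta$ is a
\emph{tree configuration} if $b(\Theta)=0$.
\end{definition}

The number $b(\Theta)$ is the first Betti number of the connected graph in
which $C_i$ and $C_j$ are joined by $e_i\cdot e_j$ edges. In particular it is
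non-negative.

The main theorem of Li and Zhang \cite[Theorem 1.4]{LZ} is the inequality
$g_J(e)\ge t(\Theta)$ in the following statement. The term $b(\Theta)$ comes
out of our proof at no cost.

\begin{theorem}\label{main}
Let $\Theta$ be a connected subvariety whose class $e$ is $J$-nef and satisfies
$g_J(e)\ge0$. Then
\[
 g_J(e)\ \ge\ t(\Theta)+b(\Theta)\ \ge\ t(\Theta).
\]
\end{theorem}

The difficulty lies in the multiple components of negative square. The proof in
\cite{LZ} removes as many as possible by rewriting the configuration, using an
expansion move and three kinds of combination moves. One has to check what each
move preserves, show that the rewriting stops, and prove a separate estimate
for the configurations at which it stops. The later accounts \cite{Z1,Z2} quote
the result from \cite{LZ}, and we know of no other proof for arbitrary $J$.

Here the curves $C_i$ stay fixed and only their coefficients change. The
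reduced curve $\sum C_i$ has $J$-genus $t(\Theta)+b(\Theta)$. We raise its
coefficients $a_i$ one unit at a time, always at an index where $a_i/m_i$ is
smallest. Nefness and connectedness allow us to do this without lowering the
genus, until the $a_i$ are proportional to the $m_i$. One inequality then
finishes the proof. There are no cases, and the only geometric inputs are
positivity of intersections and the adjunction inequality.

The same procedure gives a bound with multiplicities. Such a bound is obtained
in \cite[\S3.5.2]{LZ} under a hypothesis on all intermediate stages of the
rewriting. The hypothesis below can be read off from $\Theta$.

\begin{theorem}\label{mult}
Let $\Theta$ be a connected subvariety whose class $e$ is $J$-nef. If
$e\cdot e>0$, or if $\gcd(m_1,\dots,m_n)=1$, then
\[
 g_J(e)\ \ge\ \sum_i m_i\,g_J(e_i)+b(\Theta).
\]
\end{theorem}

In genus zero we recover Theorem 1.5 and Corollary 1.6 of \cite{LZ}, which are
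the statements applied in \cite{LZ2,Z1}. We call $J$ \emph{tamed} if some
symplectic form $\omega$ satisfies $\omega(v,Jv)>0$ for all tangent vectors
$v\neq0$.

\begin{theorem}\label{rational}
Let $\Theta$ be a subvariety whose class $e$ is $J$-nef with $g_J(e)=0$.
\begin{itemize}
\item If $\Theta$ is connected, it is a tree configuration of smooth rational
curves.
\item Connectedness of $\Theta$ is automatic when $J$ is tamed.
\end{itemize}
\end{theorem}

\begin{cor}\label{sphere}
If $J$ is tamed and a subvariety $\Theta$ is homologous to a smooth
$J$-holomorphic rational curve, then all components of $\Theta$ are smooth
rational curves.
\end{cor}

The first part of Theorem \ref{rational} is immediate from Theorem \ref{main},
whereas in \cite{LZ} the tree property takes a second analysis of the moves.
The second part relies on Seiberg--Witten theory, as it does in \cite{LZ}. We
do not revisit the dimension count and the classification of maximal strata in
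\cite[\S\S4.2--4.3]{LZ}.

Building a divisor one component at a time is a classical technique on
algebraic surfaces. It appears in Laufer's computation sequences \cite{La} and
in the connecting chains of Konno \cite{K}. In \S\ref{remarks} we say what our
proof owes to this literature.

\section{Background on subvarieties}

\subsection{Irreducible subvarieties}
We use two standard facts, valid for every $J$ \cite{M,MW}.

\begin{itemize}
\item \emph{Positivity of intersections.} Distinct irreducible subvarieties
$C,C'$ satisfy $e_C\cdot e_{C'}\ge0$, and the inequality is strict exactly when
$C$ meets $C'$.
\item \emph{Adjunction inequality.} If $C$ is irreducible and parametrized by
$\Sigma$, then $g_J(e_C)\ge g(\Sigma)$, with equality exactly when $C$ is
smooth. Thus $g_J(e_C)\ge0$, and $g_J(e_C)=0$ forces $C$ to be a smooth
rational curve.
\end{itemize}

\subsection{Formal sums}
Given $\Theta$, we work with formal sums $A=\sum a_iC_i$ with rational
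coefficients, and we identify $\Theta$ with $\sum m_iC_i$. Equalities and
inequalities between sums are meant coefficient by coefficient, so linear
relations among the classes $e_i$ play no role. Intersection numbers and
$g_J(A)$ are computed from the class $\sum a_ie_i$. We call $A$ \emph{integral}
if all $a_i$ are integers. In that case $g_J(A)$ is an integer, because $K_J$
is characteristic.

Expanding the definition of $g_J$ gives
\begin{align}
 g_J(A+B)&=g_J(A)+g_J(B)+A\cdot B-1,\label{add}\\
 g_J(\lambda A)&=\lambda\,g_J(A)
   +(1-\lambda)\bigl(1-\tfrac{\lambda}{2}\,A\cdot A\bigr).\label{scale}
\end{align}
For connected $\Theta$, repeated use of \eqref{add} shows that the reduced
curve $R=\sum C_i$ has
\begin{equation}\label{reduced}
 g_J(R)=t(\Theta)+b(\Theta).
\end{equation}
If the class $e$ of $\Theta$ is $J$-nef, then $\Theta\cdot C_i\ge0$ for all
$i$, and therefore $e\cdot e=\sum m_i\,\Theta\cdot C_i\ge0$.

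\subsection{Tamed structures}
If $\omega$ tames $J$, then $[\omega]^2>0$ and $\omega(e_C)>0$ for every
irreducible subvariety $C$. The next result is used only in \S\ref{tamed}, and
not for either genus bound.

\begin{theorem}[Taubes \cite{T2}]\label{taubes}
If $J$ is tamed and $b^+(M)>1$, then $K_J$ is either zero or Poincar\'e dual to
the class of a $J$-holomorphic subvariety.
\end{theorem}

Taubes shows that the Gromov invariant of $K_J$ is $\pm1$, and Gromov
compactness then provides a subvariety for every tamed $J$. See
\cite[\S2.4]{Z1} for this formulation.

\section{The genus bound}

\subsection{Adding one component}

\begin{lemma}\label{step}
Let $\Theta$ be connected, with $\Theta\cdot C_k\ge0$ for all $k$. Let $A$ be
an integral sum with $0\le A\le\Theta$ which is not of the form
$\lambda\Theta$. Then for some $i$,
\[
 A+C_i\le\Theta\qquad\text{and}\qquad g_J(A+C_i)\ge g_J(A)+g_J(e_i).
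\]
\end{lemma}

\begin{proof}
Let $\lambda=\min_k a_k/m_k\ge0$. The ratios $a_k/m_k$ are not all equal and
$\Theta$ is connected, so there are intersecting components $C_i$ and $C_j$
with
\[
 \lambda=a_i/m_i<a_j/m_j\le1 .
\]
In particular $a_i<m_i$, so $A+C_i\le\Theta$. The coefficients of
$A-\lambda\Theta$ are non-negative, that of $C_i$ is zero, and that of $C_j$ is
positive. Positivity of intersections gives
\[
 A\cdot C_i=\lambda\,\Theta\cdot C_i+(A-\lambda\Theta)\cdot C_i>0 .
\]
Being an integer, $A\cdot C_i$ is at least $1$. Now apply \eqref{add}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
Start from $A=R$ and add components by Lemma \ref{step} for as long as it
applies. Since $A$ increases and stays below $\Theta$, the process stops, and
it stops at a sum $\lambda\Theta$ with $0<\lambda\le1$. The genus never drops
on the way, because $g_J(e_i)\ge0$. Using \eqref{reduced}, then \eqref{scale}
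with $e\cdot e\ge0$, and finally $g_J(e)\ge0$, we get
\[
 t(\Theta)+b(\Theta)=g_J(R)\le g_J(\lambda\Theta)
 \le\lambda\,g_J(e)+1-\lambda<g_J(e)+1 .
\]
Both ends are integers, so $t(\Theta)+b(\Theta)\le g_J(e)$.\qed

\begin{example}
Three blow-ups turn a fiber of a ruled surface into a chain of rational curves
$C_1,\dots,C_4$ with squares $-2,-2,-1,-3$ and multiplicities $1,2,3,1$. The
procedure passes through the coefficient vectors
\[
 (1,1,1,1),\quad(1,1,2,1),\quad(1,2,2,1),\quad(1,2,3,1),
\]
all of genus $0$. The order matters: $(1,2,1,1)$ has genus $-1$.
\end{example}

\subsection{Counting multiplicities}

\begin{proof}[Proof of Theorem \ref{mult}]
Write $\Theta=d\,\Theta_0$, where $d=\gcd(m_1,\dots,m_n)$. The subvariety
$\Theta_0$ also satisfies the hypotheses of Lemma \ref{step}, so we can run the
process of \S\ref{proof} for it. The process ends at an integral sum
$\lambda\Theta_0$ with $0<\lambda\le1$. The coefficients of $\Theta_0$ have no
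common factor, so $\lambda=1$. Hence $C_i$ was added $m_i/d-1$ times, and
\[
 g_J(\Theta_0)\ge g_J(R)+\sum_i\Bigl(\frac{m_i}{d}-1\Bigr)g_J(e_i)
 =\sum_i\frac{m_i}{d}\,g_J(e_i)+b(\Theta).
\]
By \eqref{scale},
\[
 g_J(e)=d\,g_J(\Theta_0)
 +(d-1)\bigl(\tfrac d2\,\Theta_0\cdot\Theta_0-1\bigr).
\]
The last term vanishes if $d=1$. If $d\ge2$, then $e\cdot e>0$ by hypothesis,
so $\Theta_0\cdot\Theta_0\ge1$ and the last term is non-negative. In both cases
$g_J(e)\ge d\,g_J(\Theta_0)\ge\sum m_i\,g_J(e_i)+b(\Theta)$.
\end{proof}

\begin{example}
Let $M=\Sigma\times S^2$ with a product complex structure, where $\Sigma$ has
genus $h$, and let $\Theta=\{(\Sigma\times pt,\,d)\}$ with $d\ge2$. Its class
$e$ is $J$-nef, with $e\cdot e=0$ and $g_J(e)=d(h-1)+1$. The case $h=0$ shows
that Theorem \ref{main} needs the assumption $g_J(e)\ge0$. The case $h=1$ shows
that this assumption cannot replace the hypothesis of Theorem \ref{mult}. For
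the necessity of nefness, see \cite[Example 3.3]{LZ}.
\end{example}

\section{Classes of genus zero}

\subsection{Trees of rational curves}

\begin{proof}[Proof of the first part of Theorem \ref{rational}]
By Theorem \ref{main}, the non-negative integers
$g_J(e_1),\dots,g_J(e_n)$ and $b(\Theta)$ have sum at most $0$, so they all
vanish. Hence $\Theta$ is a tree configuration, and each $C_i$ is a smooth
rational curve by the adjunction inequality.
\end{proof}

\subsection{Connectedness for tamed $J$}\label{tamed}
Like \cite[\S4.4]{LZ}, we argue with the light cone when $b^+=1$. There the
equality $b^+=1$ is derived for classes represented by smoothly embedded
spheres. We take it from Theorem \ref{taubes}, which needs no such
representative.

\begin{proof}[Proof of the second part of Theorem \ref{rational}]
Let $\omega$ tame $J$. Since $g_J(e)=0$, we have $K_J\cdot e=-2-e\cdot e<0$. As
$e$ is $J$-nef, $K_J$ is neither zero nor dual to the class of a subvariety.
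So $b^+(M)=1$ by Theorem \ref{taubes}, and the intersection form is negative
definite on the kernel of $[\omega]$ in $H_2(M;\mathbb R)$.

Suppose that $\Theta$ is the union of two disjoint subvarieties, with classes
$x$ and $y$. Then $x\cdot y=0$, so $x\cdot x=e\cdot x\ge0$ and
$y\cdot y=e\cdot y\ge0$. The class $\omega(y)\,x-\omega(x)\,y$ therefore has
non-negative square. It lies in the kernel of $[\omega]$, so it is zero. Since
$\omega(x)$ and $\omega(y)$ are positive, $x=\lambda e$ and $y=(1-\lambda)e$ in
real homology, for some $0<\lambda<1$. Now $x\cdot y=0$ gives $e\cdot e=0$, and
\eqref{scale} gives $g_J(x)=1-\lambda$. This is impossible, because $g_J(x)$ is
an integer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
Let $C$ be the smooth rational curve and $e$ its class, so that $g_J(e)=0$. If
$e\cdot e\ge0$, then $e$ is $J$-nef by positivity of intersections, and Theorem
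\ref{rational} applies. If $e\cdot e<0$, then $C\cdot\Theta<0$, so $C$ is a
component of $\Theta$. The sum $\Theta-C$ then has non-negative coefficients
and zero $\omega$-area. Hence $\Theta=C$.
\end{proof}

\subsection{Remarks on earlier work}\label{remarks}
On a projective surface with $e\cdot e>0$, the genus bounds follow from
classical results, and we claim no novelty there. An effective nef divisor of
positive square is numerically $1$-connected, by Ramanujam's lemma \cite{Ra}
(see also \cite[Chapter 3]{Re}). A $1$-connected divisor can be reached from
any nonzero subdivisor by a connecting chain, that is, by successively adding
components that meet the current divisor positively; see
\cite[Proposition 1.2]{K} and \cite[\S3.1]{E}. The resulting monotonicity of
the arithmetic genus is well known, and is proved with the dualizing sheaf in
\cite[Lemma 2.4]{LMP}. The process in \S\ref{proof} is a connecting chain in
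this sense.

The usual proof of Ramanujam's lemma uses the Hodge index theorem, which is not
available for a general almost complex structure. Moreover, $1$-connectedness
can fail when $e\cdot e=0$. Our proof does not pass through
$1$-connectedness. The smallest ratio $a_i/m_i$ names the next component
directly, and stopping at $\lambda\Theta$ treats $e\cdot e=0$ and $e\cdot e>0$
together. Looking at an extremal ratio is itself a familiar device from
Perron--Frobenius theory, and Lemma \ref{step} is a close relative of Zariski's
lemma on the fibers of a fibration \cite[III.8]{BHPV}.

Finally, consider Theorem \ref{mult} when $e\cdot e_i=0$ and $g_J(e_i)=0$ for
all $i$, and the $m_i$ have no common factor. It then reads
$g_J(e)\ge b(\Theta)$. This is Lorenzini's inequality between the linear rank
and the first Betti number of an arithmetical graph \cite[4.7]{Lo}.

\end{document}
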